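\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GA}[1]{\mathbb{A}(#1)}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{The associative spectra of all graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The associative spectrum of the graph algebra of an arbitrary digraph, finite or infinite, is determined. Apart from the antiassociative case, the fine spectra correspond bijectively to certain tuples of integers, which can be read off the digraph. An explicit formula is given for the generating function of the spectrum. This function is always algebraic, and the digraphs for which it is rational are characterized. Every spectrum is asymptotic to $c\,n^{-\beta}\gamma^n$ with $\beta\in\{0,\frac12,\frac32\}$, and the growth rates $\gamma$ accumulate only at $4$.
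\end{abstract}

\maketitle

\section{Introduction}

If a binary operation is not associative, then the value of a product $x_1x_2\cdots x_n$ may depend on which of its $C_{n-1}=\frac1n\binom{2n-2}{n-1}$ bracketings is used. Cs\'ak\'any and Waldhauser \cite{CW} proposed to measure this dependence by the number $s_n(\mathbb A)$ of distinct $n$-ary operations that the bracketings induce on the groupoid $\mathbb A$. The sequence $(s_n(\mathbb A))_{n\ge1}$ is the \emph{associative spectrum} of $\mathbb A$, and the \emph{fine associative spectrum} records which bracketings induce the same operation. At one extreme are the semigroups, with $s_n=1$, and at the other the \emph{antiassociative} groupoids, with $s_n=C_{n-1}$. Much can happen in between: there are continuum many spectra, including polynomial ones of every degree \cite{LieWal}.

Lehtonen and Waldhauser \cite{LW1} began the study of these invariants for the graph algebras of Shallon \cite{Shallon}. They proved that the spectrum of an undirected graph is $1$, $2^{n-2}$ or $C_{n-1}$, and described the graphs of each kind. For digraphs they characterized antiassociativity and computed the spectra of paths, cycles and some small examples. In the sequel \cite{LW2} they found a criterion, in terms of eight graph parameters, for a digraph to satisfy a given bracketing identity. They also proved that a spectrum is either bounded by $2$ or grows at least like $\alpha^n$, where $\alpha\approx1.755$, and they left the general description of the spectra of digraphs open. The closest enumerative results are those of Hein and Huang \cite{HH1,HH2}, who counted bracketings according to their depth sequences modulo $m$, with the small depths prescribed exactly. Their numbers form a two-parameter family among the spectra found here (see Example~\ref{ex:known}).

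The present paper gives the general description. After the preliminaries of Section~\ref{sec:prelim}, we attach in Section~\ref{sec:fine} a tuple of integers, the \emph{signature}, to every digraph that is not antiassociative. Theorem~\ref{thm:fine} says that two such digraphs have the same fine spectrum if and only if they have the same signature, and it lists the signatures that occur. All of them occur for finite digraphs. In Section~\ref{sec:gf} we compute the generating function of the spectrum from the signature (Theorem~\ref{thm:gf}). Together, these results extend the classification of \cite[Theorem~3.3]{LW1} from undirected graphs to all digraphs.

Section~\ref{sec:growth} is about asymptotics. We prove that every spectrum is asymptotic to $c\,n^{-\beta}\gamma^n$ with $\beta\in\{0,\frac12,\frac32\}$, and we decide when the generating function is rational (Theorem~\ref{thm:asymp}). We also show that only finitely many fine spectra have growth rate below any given number less than $4$ (Theorem~\ref{thm:rates}). Thus the gap between $1$ and $\alpha$ found in \cite{LW2} is the first of an infinite sequence of gaps. Section~\ref{sec:examples} contains examples and the list of the smallest growth rates.

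Our first step, Lemmas~\ref{lem:necessary} and~\ref{lem:sufficient}, recasts the criterion of \cite[Section~7]{LW2} in a form suitable for counting. The parameters we use are adapted from that paper, and the test homomorphisms are the collapsing maps of \cite{LW1,LW2}. We prove these two lemmas in full, so no result of \cite{LW2} is needed. The idea of counting classes through extremal representatives for a rotation-like move was used in \cite{HH1,HH2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

We put $\max\emptyset=-1$ and $\lcm\emptyset=1$. For power series, $f\le g$ means coefficientwise inequality, and $\rad f$ is the radius of convergence. A series with nonnegative coefficients has a value in $[0,\infty]$ at every positive point. By Pringsheim's theorem its radius, if finite, is a singularity. In particular:
\begin{equation}\label{eq:P}
\text{if $f\ge0$ is rational, $\theta>0$ and $f(\theta)<\infty$, then $\rad f>\theta$.}
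\end{equation}

\subsection{Graph algebras and whirls}

Digraphs may be infinite and may have loops. The \emph{graph algebra} $\GA G$ of a digraph $G$ consists of the vertices and one further element $\infty$. Its product is $uv=u$ if $u\to v$ is an edge, and $uv=\infty$ in all other cases. We call $G$ antiassociative if $\GA G$ is, and we speak likewise of the spectrum of $G$.

A strongly connected component is \emph{trivial} if it is a single vertex without a loop. A \emph{whirl of length $k$} is a digraph whose vertices are partitioned into nonempty \emph{blocks} $B_i$ ($i\in\mathbb Z_k$) so that the edges are exactly the pairs in the sets $B_i\times B_{i+1}$. Thus whirls of length $1$ are complete graphs with loops, and whirls of length $2$ are complete bipartite graphs.

\begin{theorem}[{\cite[Theorem~4.12]{LW1}}]\label{thm:LW}
A digraph fails to be antiassociative if and only if it has the following properties.
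\begin{enumerate}[label={\upshape(\roman*)}]
\item Its nontrivial strongly connected components are whirls of bounded length.
\item None of these components is reachable from another one.
\item The paths that avoid these components have bounded length.
\end{enumerate}
\end{theorem}

We refer to these components as the \emph{whirls of $G$}.

\subsection{DFS trees}

A \emph{DFS tree} of size $n$, or simply a \emph{tree}, is a rooted tree $T$ on $\{1,\dots,n\}$, directed away from the root $1$, in which the descendants of every vertex $a$ form an interval beginning with $a$. (A vertex counts as its own ancestor and descendant.) These are the plane trees, labelled in preorder. We write $T_a$ for the subtree formed by the descendants of $a$, $d_T(a)$ for the depth of $a$, and $h_T(a)=h(T_a)$ for the \emph{height} of $a$. Depths and heights count edges. The subtrees $T_a$ with $d_T(a)=1$, in their natural order, are the \emph{principal subtrees} of $T$. The path from $1$ to $n$ is the \emph{rightmost branch}.

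The parent of $a>1$ is the last vertex before $a$ of smaller depth, and it is an ancestor of $a-1$. The subtree $T_a$ ends just before the next vertex of depth at most $d_T(a)$. So the depths determine the tree. Two trees $T,T'$ of the same size \emph{agree up to level $j$} if $d_T(a)=d_{T'}(a)$ whenever one of these numbers is at most $j$. In that case every vertex of depth at most $j$ has the same parent and the same set of descendants in both trees.

\begin{proposition}[{\cite[Proposition~1.5(2)]{PW}, \cite[Proposition~2.1, Lemma~2.4]{LW1}}]\label{prop:hom}
There is a bijection between bracketings of size $n$ and trees of size $n$ such that, for every digraph $G$, two bracketings induce the same operation on $\GA G$ if and only if the corresponding trees $T,T'$ have the same homomorphisms into $G$.
\end{proposition}

In this situation we write $T\sim_G T'$. We identify the fine spectrum of $G$ with the relation $\sim_G$.

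\subsection{Trees of bounded height}

Generating functions count trees by size, in the variable $x$. Let $A_h$ count the trees of height at most $h$. Then $A_{-1}=0$ and $A_h=x/(1-A_{h-1})$ for $h\ge0$. By \cite{BKR},
\begin{equation}\label{eq:radA}
1/\rad A_h=4\cos^2\frac{\pi}{h+2}\qquad(h\ge1).
\end{equation}

\section{Fine associative spectra of digraphs}\label{sec:fine}

We first define a family of relations on trees. They will turn out to be the fine spectra of the digraphs that are not antiassociative.

\begin{definition}\label{def:datum}
A \emph{datum} is a tuple of integers $\pi=(m,y,z,\lambda;k_0,\dots,k_\ell)$ with
\[
m\ge1,\qquad \ell\ge0,\qquad -1\le z\le\min(y,\lambda),\qquad k_0\ge\dots\ge k_\ell\ge\max(y,\lambda).
\]
It is a \emph{signature} if moreover
\[
k_0>k_1>\dots>k_\ell\ge\max(y+m,\lambda+1).
\]
For every datum we put $k_{\ell+1}=\max(y,\lambda)$, and $k_r=y$ for $r\ge\ell+2$.

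A vertex $a$ of a tree $T$ is \emph{rigid} if $h_T(a)\le k_{d_T(a)}$. A vertex $a\ne1$ is \emph{pinned} if
\[
d_T(a)\le\ell,\quad\text{or}\quad d_T(a)=\ell+1\text{ and }h_T(a)\le\lambda,\quad\text{or}\quad h_T(a)\le z.
\]
For trees of the same size, write $T\equiv_\pi T'$ if the following hold for every vertex $a$.
\begin{enumerate}[label=(\alph*)]
\item $d_T(a)\equiv d_{T'}(a)\pmod m$.
\item If $a$ is rigid in $T$ or in $T'$, then $T_a=T'_a$.
\item If $a$ is pinned in $T$ or in $T'$, then $a$ has the same parent in both trees.
\end{enumerate}
\end{definition}

Now let $G$ be a digraph that is not antiassociative. Let $\eta(v)$ be the supremum of the lengths of the walks starting at $v$. Call $v$ \emph{live} if $\eta(v)=\infty$, and \emph{dead} otherwise. By Theorem~\ref{thm:LW}, a vertex is live if and only if a whirl is reachable from it, and $\eta$ is bounded on the dead vertices. Moreover, a live vertex reachable from a whirl belongs to that whirl.

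Let $V_r$ be the set of live vertices at which some walk of length $r$ ends, and let $V_\infty$ be the set of vertices of the whirls. Then $V_0\supseteq V_1\supseteq\dots\supseteq V_\infty$. A walk ending at a live vertex outside $V_\infty$ avoids the whirls, so $V_r=V_\infty$ for large $r$.

For a live vertex $u$, let $\Lambda(u)$ be the set of its live outneighbours. Call $u$ \emph{regular} if $\Lambda(u)$ is a block of a whirl. All vertices in $V_\infty$ are regular. Live vertices $u,u'$ are \emph{twins} if $\Lambda(u)=\Lambda(u')$. A vertex $v$ \emph{separates} them if exactly one of $u\to v$ and $u'\to v$ is an edge. A vertex that separates twins is dead.

\begin{definition}\label{def:piG}
The datum $\pi(G)$ has the following entries:
\begin{align*}
m&=\text{the least common multiple of the lengths of the whirls of $G$},\\
\ell&=\text{the least $r$ such that all vertices in $V_r$ are regular},\\
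y&=\max\{\eta(v)\mid v\text{ is dead and has an inneighbour in }V_\infty\},\\
z&=\max\{\eta(v)\mid v\text{ separates twins }u,u'\in V_\infty\},\\
\lambda&=\max\{\eta(v)\mid v\text{ separates twins }u\in V_\ell,\ u'\in V_\infty\},\\
k_0&=\max\{\eta(v)\mid v\text{ is dead}\},\\
k_r&=\max\{\eta(v)\mid v\text{ is dead and has an inneighbour in }V_{r-1}\}\qquad(r\ge1).
\end{align*}
\end{definition}

Clearly $z\le\min(y,\lambda)$, and the $k_r$ are nonincreasing. For $r>\ell$ we have $V_r=V_\infty$, so $k_r=y$ for $r\ge\ell+2$. Every vertex in $V_\ell$ has a twin in $V_\infty$, so $k_{\ell+1}=\max(y,\lambda)$. Hence $\pi(G)$ is a datum, and the two definitions of $k_r$ for $r>\ell$ coincide. In the notation of \cite{LW2}, the numbers $m,y,z,\lambda$ play the roles of $M_G,O_G-1,Z_G,\lambda_G$, the number $\ell$ replaces $E_G$ and $B_G$, and the $k_r$ replace $P_G$ and $\omega_G$.

If $u$ is regular and a walk of length $i$ leads from $u$ to a live vertex $u'$, then $\Lambda(u')$ is the $i$-th block after $\Lambda(u)$, and $u'\in V_\infty$ if $i\ge1$. Consequently:
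\begin{equation}\label{eq:twins}
\begin{minipage}{0.85\textwidth}
if two walks from the same regular vertex end at live vertices and have congruent lengths modulo $m$, then their ends are twins.
\end{minipage}
\end{equation}

To \emph{collapse} a tree $T$ on a walk $\omega=(v_0,v_1,\dots)$ of length at least $h(T)$ is to map each vertex $b$ to $v_{d_T(b)}$. Suppose that $\omega$ is infinite, $a\ne1$, $v_{d_T(a)-1}\to v$ and $\eta(v)\ge h_T(a)$. We may then redefine this map on $T_a$ by collapsing $T_a$ on a longest (possibly infinite) walk starting at $v$. The result is a homomorphism of $T$ into $G$, which we denote by $\varphi(T,\omega;a,v)$. Note that the parent of $a$ in any tree precedes $a$, so it lies outside $T_a$.

\begin{lemma}\label{lem:necessary}
If $T\sim_GT'$, then $T\equiv_{\pi(G)}T'$.
\end{lemma}

\begin{proof}
(a) In a whirl of length $k$, collapse $T$ on a walk that runs around a cycle of length $k$. This map is also a homomorphism of $T'$, which forces $d_T(a)\equiv d_{T'}(a)\pmod k$ for all $a$.

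(b) Let $a$ be rigid in $T$. By the definition of $k_{d_T(a)}$, there is a homomorphism $\varphi$ of $T$ that sends all vertices outside $T_a$ to live vertices and collapses $T_a$ on a longest walk from a dead vertex $v$. It is a homomorphism of $T'$ too, and $\eta$ decreases strictly along every edge that starts at a dead vertex. Hence every $b\in T'_a$ has a dead image, so it lies in $T_a$, and
\[
d_{T'}(b)-d_{T'}(a)\le\eta(v)-\eta(\varphi(b))=d_T(b)-d_T(a).
\]
If $a\ne1$, then the parent of $a$ in $T'$ has a live image, which lies in $V_{d_{T'}(a)-1}$. So in all cases $h_{T'}(a)\le\eta(v)\le k_{d_{T'}(a)}$, that is, $a$ is rigid in $T'$. Applying the same argument with the trees exchanged, we see that $T_a$ and $T'_a$ have the same vertices at the same depths. Thus $T_a=T'_a$.

(c) We first show that $T$ and $T'$ agree up to level $\ell$. Otherwise there is $j<\ell$ such that they agree up to level $j$ and, say, $d_T(a)=j+1<d_{T'}(a)$ for some $a$. Let $p$ and $q$ be the parents of $a$ in $T$ and $T'$. In both trees, $p$ has depth $j$ and $q$ has depth greater than $j$.

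Let $u\in V_j$, and take an infinite walk $\omega=(v_0,v_1,\dots)$ with $v_j=u$. Collapsing $T$ on $\omega$ sends $(q,a)$ to an edge $v_{d_T(q)}\to v_{j+1}$. So $v_{j+1}$ lies on a closed walk, hence in a block $B$ of a whirl. By (a) and \eqref{eq:twins}, $\Lambda(v_{d_T(q)})=\Lambda(v_{d_{T'}(q)})=B$. If $v\in\Lambda(u)$, then $\varphi(T,\omega;a,v)$ sends $(q,a)$ to $(v_{d_T(q)},v)$, so $v\in B$. If $v\in B$, then $\varphi(T',\omega;a,v)$ sends $(p,a)$ to $(u,v)$, so $v\in\Lambda(u)$. Thus every $u\in V_j$ is regular, contrary to the choice of $\ell$.

Now suppose that $a$ is pinned in $T$, but its parents $p$ in $T$ and $q$ in $T'$ are distinct. Then $a$ has depth greater than $\ell$ in both trees. By (a), the numbers $d_T(p)$, $d_T(q)$ and $d_{T'}(q)$ are congruent modulo $m$. There are two cases.

Assume that $h_T(a)\le z$. Choose $u,u'$ in one block and $v$ with $\eta(v)=z$, $u\to v$ and $u'\not\to v$. Let $\omega$ run around a shortest cycle through $u$, with $v_{d_T(p)}=u$. Then $\varphi(T,\omega;a,v)$ sends $q$ to $u$. Since $q\ne p$, it sends all neighbours of $q$ in $T$ into the whirl of $u$. So it remains a homomorphism of $T$ if we change its value at $q$ to $u'$. The new map sends $(q,a)$ to the non-edge $(u',v)$, a contradiction.

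Assume that $d_T(a)=\ell+1$ and $h_T(a)\le\lambda$. Then $p$ has depth $\ell$ in both trees and $q$ is a proper descendant of $p$ in both. Choose twins $u\in V_\ell$ and $u'\in V_\infty$ that are separated by a vertex $v$ with $\eta(v)=\lambda$. Let $\omega$ reach $u$ after $\ell$ steps and then run around a shortest cycle through $u'$, entering it at the successor of $u'$. Then $v_{d_T(q)}=v_{d_{T'}(q)}=u'$. If $u\to v$, then $\varphi(T,\omega;a,v)$ sends $(q,a)$ to the non-edge $(u',v)$. If $u'\to v$, then $\lambda\le y$, so $T'_a=T_a$ by (b), and $\varphi(T',\omega;a,v)$ sends $(p,a)$ to the non-edge $(u,v)$. Either way we have a contradiction.
\end{proof}

\begin{lemma}\label{lem:sufficient}
If $T\equiv_{\pi(G)}T'$, then $T\sim_GT'$.
\end{lemma}

\begin{proof}
By (c) and induction on depth, $T$ and $T'$ agree up to level $\ell$. Let $\varphi$ be a homomorphism of $T$ into $G$, and let $a$ have distinct parents $p$ in $T$ and $q$ in $T'$. By symmetry it suffices to show that $\varphi(q)\to\varphi(a)$. By (c), $a$ is pinned in neither tree.

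Suppose that $\varphi(b)$ is dead, and let $c$ be the first vertex with a dead image on the path from $1$ to $b$ in $T$. Then $h_T(c)\le\eta(\varphi(c))\le k_{d_T(c)}$. So $T_c=T'_c$ by (b), and $b$ has the same children in both trees. It follows that $\varphi(p)$ and $\varphi(q)$ are live.

Let $o$ be the ancestor of $a$ of depth $\ell$. It is the same in both trees and has the same descendants in both, so $p,q\in T_o$. The vertex $\varphi(o)\in V_\ell$ is regular, and $d_T(p)\equiv d_T(q)\pmod m$. By \eqref{eq:twins}, $\varphi(p)$ and $\varphi(q)$ are twins.

Suppose that $\varphi(a)$ separates them. If $o\notin\{p,q\}$, then both twins lie in $V_\infty$, so $h_T(a)\le\eta(\varphi(a))\le z$, and $a$ is pinned in $T$. If $o\in\{p,q\}$, then one twin lies in $V_\ell$ and the other in $V_\infty$, so $h_T(a)\le\lambda$. For $o=p$ this makes $a$ pinned in $T$. For $o=q$ we have $\varphi(p)\in V_\infty$, so $h_T(a)\le y$ and $T'_a=T_a$ by (b), which makes $a$ pinned in $T'$. Each case is a contradiction. Hence $\varphi(q)\to\varphi(a)$.
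\end{proof}

To \emph{attach a tail of height $k$} to a vertex $u$ is to add a new directed path with $k+1$ vertices and an edge from $u$ to its first vertex. For $k=-1$ nothing is added.

\begin{lemma}\label{lem:realize}
Every datum $\pi$ equals $\pi(G)$ for a finite digraph $G$. In particular, $\equiv_\pi$ is an equivalence relation.
\end{lemma}

\begin{proof}
Let $G$ be the disjoint union of the following digraphs:
\begin{itemize}
\item a directed cycle of length $m$, and a directed path with $k_0+1$ vertices;
\item a vertex with a loop and a tail of height $y$;
\item a complete graph with loops on two vertices, with a tail of height $z$ at one of them;
\item a path $u_0\to\dots\to u_{\ell+1}$ with a loop on $u_{\ell+1}$, a tail of height $k_r$ at $u_{r-1}$ for $1\le r\le\ell$, and a tail of height $\lambda$ at $u_\ell$.
\end{itemize}
By Theorem~\ref{thm:LW}, $G$ is not antiassociative. We have $V_r=V_\infty\cup\{u_r,\dots,u_\ell\}$ for $r\le\ell$, and the live vertices that are not regular are $u_0,\dots,u_{\ell-1}$. The only pairs of distinct twins in $V_\ell$ are $\{u_\ell,u_{\ell+1}\}$ and the two vertices of the complete graph. The inequalities in Definition~\ref{def:datum} now give $\pi(G)=\pi$.
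\end{proof}

Next we select one tree from each class of $\equiv_\pi$.

\begin{definition}\label{def:shift}
Let $a$ be a vertex of $T$ with parent $p$, and suppose that $a-1$ has an ancestor $q$ of depth $d_T(p)+m$. The \emph{shift at $a$} replaces the edge $p\to a$ by $q\to a$. The result is again a DFS tree, in which the depths of the vertices of $T_a$ have increased by $m$. The shift is \emph{admissible} if $a$ is not pinned in $T$ and no ancestor of $q$ is rigid in $T$. A tree is \emph{reduced} if it has no admissible shift.
\end{definition}

\begin{lemma}\label{lem:reduced}
For every datum $\pi$, an admissible shift does not change the $\equiv_\pi$-class of a tree, and every class contains exactly one reduced tree.
\end{lemma}

\begin{proof}
Let $T'$ arise from $T$ by an admissible shift at $a$. Condition (a) is clear. Only the ancestors of $q$ have different subtrees in $T$ and $T'$. They keep their depths and their heights do not decrease, so they are rigid in neither tree. This gives (b). Only $a$ changes its parent. It is not pinned in $T$, and it is not pinned in $T'$ because $d_{T'}(a)>\ell+1$ and $h_{T'}(a)=h_T(a)>z$. This gives (c). A shift increases the sum of the depths, so every class contains a reduced tree.

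Now let $T\equiv_\pi T'$ be distinct. Let $a$ be the first vertex whose parents $p$ in $T$ and $p'$ in $T'$ differ, say $p<p'$. The trees coincide on $\{1,\dots,a-1\}$, and $p,p'$ are ancestors of $a-1$. By (a), $d_T(p')-d_T(p)$ is a positive multiple of $m$. So the shift at $a$ in $T$ is defined, and its vertex $q$ is an ancestor of $p'$. By (c), $a$ is not pinned. If an ancestor $c$ of $q$ were rigid in $T$, then $T_c=T'_c$ would contain the edge $p'\to a$, which is not an edge of $T$. Thus the shift is admissible, and $T$ is not reduced.
\end{proof}

Different data may define the same relation. To remove this redundancy, define the \emph{normalization} $\bar\pi$ of a datum $\pi$ by replacing $k_0,\dots,k_\ell$ with
\[
\bar k_\ell=\max(k_\ell,\,y+m,\,\lambda+1),\qquad \bar k_r=\max(k_r,\,\bar k_{r+1}+1)\quad(r=\ell-1,\dots,0).
\]
Then $\bar\pi$ is a signature, and every signature is its own normalization. The \emph{signature of $G$} is the normalization of $\pi(G)$.

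\begin{theorem}\label{thm:fine}
\leavevmode
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $G$ is not antiassociative and has signature $\pi$, then the fine associative spectrum of $\GA G$ is $\equiv_\pi$.
\item Every signature is the signature of a finite digraph.
\item Distinct signatures define distinct relations $\equiv_\pi$.
\end{enumerate}
Thus the fine associative spectra of the graph algebras that are not antiassociative are in one-to-one correspondence with the signatures.
\end{theorem}

\begin{proof}
(i) By Lemmas~\ref{lem:necessary} and~\ref{lem:sufficient}, it suffices to show that a datum $\pi$ and its normalization define the same relation. By Lemma~\ref{lem:reduced}, each of the two relations is generated by its admissible shifts. The pinned vertices are the same for both data, and $\bar k_r\ge k_r$, so every $\bar\pi$-admissible shift is $\pi$-admissible. Conversely, consider a $\pi$-admissible shift, and let $c_0\to\dots\to c_j=q$ be the path from the root to $q$. Then $j\ge\ell+m$, and $h_T(c_i)>k_i$ for all $i$. Therefore
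\[
h_T(c_\ell)\ge h_T(c_{\ell+1})+1>\lambda+1\qquad\text{and}\qquad h_T(c_\ell)\ge h_T(q)+m>y+m.
\]
So $h_T(c_\ell)>\bar k_\ell$, and downward induction gives $h_T(c_r)>\bar k_r$ for all $r\le\ell$. The shift is $\bar\pi$-admissible.

(ii) This follows from Lemma~\ref{lem:realize}.

(iii) We recover a signature $\pi$ from $\equiv_\pi$. Consider all pairs $T\equiv_\pi T'$ and all vertices $a$. Say that $a$ \emph{moves} if its two parents differ, and that $a$ \emph{changes} if $T_a\ne T'_a$. Measuring depths and heights in $T$, we claim that
\begin{itemize}
\item $m$ is the greatest common divisor of the numbers $d_T(a)-d_{T'}(a)$;
\item $\ell+1$ is the least depth, and $z+1$ the least height, of a moving vertex;
\item $\lambda+1$ is the least height of a moving vertex of depth $\ell+1$;
\item $y+1$ is the least height of a changing vertex;
\item for $r\le\ell$, $k_r+1$ is the least height of a changing vertex of depth $r$.
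\end{itemize}
The divisibility by $m$ and all the lower bounds follow from Definition~\ref{def:datum}. To attain them, let $T(j,g)$ be the following tree. Take a path $c_0\to\dots\to c_{j+m}$. Attach to each $c_i$ a tail of height $k_i$ as its first subtree. Attach to $c_j$ a further tail of height $g$ as its last subtree, and let $a$ be the first vertex of this tail. No $c_i$ is rigid. So if $a$ is not pinned, then the shift at $a$ is admissible. It moves $a$, increases its depth by $m$, and changes every $c_i$.

In $T(\ell+1,z+1)$, the vertex $a$ is not pinned and has height $z+1$, and $c_{\ell+1+m}$ has height $y+1$. In $T(\ell,\lambda+1)$, the vertex $a$ is not pinned and has depth $\ell+1$ and height $\lambda+1$, and $c_{\ell+1}$ has height $\max(\lambda+1,y+m)$. As $\pi$ is a signature, both of these heights are at most $k_\ell$, and it follows that $c_r$ has height $k_r+1$ for $r=\ell,\dots,0$. This proves the claim.
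\end{proof}

\section{Generating functions}\label{sec:gf}

Fix a signature $\pi$. By Lemma~\ref{lem:reduced} and Theorem~\ref{thm:fine}, we have to count the reduced trees. We do this level by level.

Call a tree \emph{$r$-reduced} if it is reduced when all depths in the definitions of rigid and pinned vertices are increased by $r$. Call it \emph{$r$-open} if its rightmost branch has at least $m$ vertices and, with the same convention, none of the first $m$ of them is rigid. A tree of height at most $k_r$ is $r$-reduced and not $r$-open. By Definition~\ref{def:shift}, a tree of height greater than $k_r$ is $r$-reduced if and only if it satisfies the following condition.
\begin{itemize}
\item[$(\mathrm C_r)$] All principal subtrees are $(r+1)$-reduced, and each $(r+1)$-open one, unless it is the last, is immediately followed by one whose root is pinned (at depth $r+1$).
\end{itemize}

Sequences of this kind are easy to count. Suppose that a family of trees with generating function $f$ has disjoint subfamilies of open and of pinned trees, with generating functions $f_o$ and $f_p$. Define a \emph{piece} to be either one tree that is not open, or an open tree followed by a pinned one. A sequence as in $(\mathrm C_r)$ splits uniquely into pieces, possibly followed by one open tree. So the trees whose principal subtrees form such a sequence are counted by
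\begin{equation}\label{eq:pieces}
\frac{x(1+f_o)}{1-(f-f_o)-f_of_p}.
\end{equation}

For $r\ge\ell+2$, the notions $r$-reduced and $r$-open do not depend on $r$; we call them \emph{basic} and \emph{open}. A tree is open if and only if the $m$-th vertex of its rightmost branch exists and has height greater than $y$. All trees of height at most $y$ are basic and not open. All paths are basic, and long paths are open. For $j\in\{-1,0,1,\dots,\infty\}$, let $R_j$ count the basic trees of height at most $j$, and let $N_j$ count those that are also open. We use the convention $\infty-1=\infty$.

\begin{lemma}\label{lem:basic}
We have $R_{-1}=0$, and $N_j=0$ for $j<y+m$. Moreover,
\begin{align}
R_j&=W_j(1+N_{j-1}),\quad\text{where }W_j=\frac{x}{1-R_{j-1}+N_{j-1}(1-A_z)} &&(j\ge0),\label{eq:Rj}\\
N_j&=W_jW_{j-1}\cdots W_{j-m+2}\,(R_{j-m+1}-A_y) &&(j\ge y+m),\label{eq:Nj}
\end{align}
with $m-1$ factors $W_i$ in the last product. For finite $j$ these recursions determine $R_j$ and $N_j$ as rational functions. The series $W=W_\infty$ is the unique power series without constant term that satisfies
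\begin{equation}\label{eq:W}
W=x(1+W+\dots+W^{m-1})+A_yW^m+A_z\frac{W^m(W-A_y)}{1-W},
\end{equation}
and $N=N_\infty$, $R=R_\infty$ are given by
\begin{equation}\label{eq:NR}
N=\frac{W^{m-1}(W-A_y)}{1-W^m},\qquad R=W(1+N).
\end{equation}
\end{lemma}

\begin{proof}
A tree is basic if and only if it satisfies $(\mathrm C_{\ell+2})$, because trees of height at most $y$ satisfy this condition automatically. Here the pinned principal subtrees are those of height at most $z$. An open tree has height at least $y+m$, so $N_{j-1}\ne0$ implies $j-1\ge z$. Hence \eqref{eq:pieces} gives \eqref{eq:Rj}. The series $W_j$ counts a root together with a sequence of pieces made of trees of height less than $j$.

If the last principal subtree of a tree has height greater than $y$, then its root is not pinned. Such a tree is therefore basic if and only if its last principal subtree is basic and the earlier ones form a sequence of pieces. Applying this at the first $m-1$ vertices of the rightmost branch gives \eqref{eq:Nj}.

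For $j=\infty$ we obtain $R=W(1+N)$ and $N=W^{m-1}(R-A_y)$, whence \eqref{eq:NR}. The definition of $W$ becomes $x=W(1-W)+WN(1-W-A_z)$. Substituting for $N$ and multiplying by $(1-W^m)/(1-W)$ yields \eqref{eq:W}. Every term on the right of \eqref{eq:W} is divisible by $x$ even when $W$ is regarded as an indeterminate, so the equation determines the coefficients of $W$ recursively.
\end{proof}

Now define series $H_{r,j}$ and $F_{r,j}$, for $r=\ell,\dots,0$ and $k_r\le j\le\infty$, by
\begin{align}
H_{\ell,j}&=\frac{x}{1-A_\lambda-\dfrac{R_{j-1}-R_\lambda}{1+N_{j-1}-N_\lambda}},\label{eq:Hl}\\
H_{r,j}&=\frac{x}{1-F_{r+1,j-1}}\qquad(r<\ell),\label{eq:Hr}\\
F_{r,j}&=A_{k_r}+H_{r,j}-H_{r,k_r}.\label{eq:Fr}
\end{align}
This makes sense because $k_r>k_{r+1}$ for $r<\ell$. The series with finite $j$ are rational.

\begin{theorem}\label{thm:gf}
Let $G$ be a digraph that is not antiassociative, and let $\pi$ be its signature. Then
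\[
\sum_{n\ge1}s_n(\GA G)\,x^n=F_{0,\infty}.
\]
This series is algebraic over $\QQ(x)$ of degree at most $m+1$. The associative spectra of graph algebras are precisely the Catalan sequence and the coefficient sequences of the series $F_{0,\infty}$, where $\pi$ ranges over all signatures.
\end{theorem}

\begin{proof}
We show by downward induction on $r$ that $H_{r,j}$ counts the trees of height at most $j$ satisfying $(\mathrm C_r)$, and that $F_{r,j}$ counts the $r$-reduced trees of height at most $j$. For each $r$ the second statement follows from the first, since the $r$-reduced trees are all trees of height at most $k_r$ together with the higher trees that satisfy $(\mathrm C_r)$.

Let $r=\ell$. A tree of height at most $\lambda$ is $(\ell+1)$-reduced and not $(\ell+1)$-open. A tree of height greater than $\lambda$ is $(\ell+1)$-reduced if and only if it is basic, and $(\ell+1)$-open if and only if it is open. At depth $\ell+1$ the pinned vertices are those of height at most $\lambda$. As $j-1\ge k_\ell-1\ge\lambda$, we may apply \eqref{eq:pieces} with
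\[
f=A_\lambda+R_{j-1}-R_\lambda,\qquad f_o=N_{j-1}-N_\lambda,\qquad f_p=A_\lambda.
\]
This gives \eqref{eq:Hl}. For $r<\ell$, all vertices at depth $r+1$ are pinned. So $(\mathrm C_r)$ only requires the principal subtrees to be $(r+1)$-reduced, which gives \eqref{eq:Hr}.

Thus $F_{0,\infty}$ counts the reduced trees. It lies in $\QQ(x,W)$, and multiplying \eqref{eq:W} by $1-W$ gives a nontrivial equation of degree at most $m+1$ for $W$. The last assertion follows from Theorem~\ref{thm:fine}, since finite antiassociative digraphs exist.
\end{proof}

\section{Growth of associative spectra}\label{sec:growth}

Let $f\ge0$ be an algebraic series whose only singularity on its circle of convergence is $\theta=\rad f$. Suppose that near $\theta$ it is a Laurent series in $\delta=\sqrt{1-x/\theta}$. We say that $f$ has \emph{type} $0$, $\frac12$ or $\frac32$ if this expansion begins with
\[
c\delta^{-2},\qquad c\delta^{-1}\qquad\text{or}\qquad f(\theta)-c\delta,
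\]
respectively, where $c>0$. By singularity analysis \cite[Theorems~VI.4 and~VII.8]{FS}, the coefficients of a series of type $\beta$ are asymptotic to $c'n^{-\beta}\theta^{-n}$ with $c'>0$. The next lemma is standard (cf.\ \cite[Section~VI.9]{FS}).

\begin{lemma}\label{lem:seq}
Let $U\ge x$ be algebraic with $U(0)=0$, and put $\sigma=\rad U$. If $\sigma=\infty$ or $U(\sigma)>1$, then $1/(1-U)$ has type $0$, and its radius is the solution $\theta\in(0,\sigma)$ of $U(\theta)=1$. If $U$ has type $\frac32$ and $U(\sigma)\le1$, then $1/(1-U)$ has radius $\theta=\sigma$; its type is $\frac12$ if $U(\sigma)=1$, and $\frac32$ otherwise.
\end{lemma}

\begin{proof}
In both cases $U(\theta)\le1$. Since the coefficient of $x$ in $U$ is positive, the triangle inequality shows that $U(x)\ne1$ for $|x|\le\theta$, $x\ne\theta$. It remains to expand at $\theta$, noting in the first case that $U'(\theta)>0$.
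\end{proof}

In particular, $A_h$ has type $0$ for $h\ge1$. Call a signature \emph{linear} if $z=-1$ and either $m=1$ or $(m,y)=(2,-1)$. These are the cases in which the right side of \eqref{eq:W} is linear in $W$. Put $\rho=\rad R$.

\begin{lemma}\label{lem:tail}
\leavevmode
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $\pi$ is linear, then $W=A_{y+m}$ and $R=A_{y+m+1}$.
\item If $\pi$ is not linear, then $W$, $N$ and $R$ have radius $\rho$, and $W$ has type $\frac32$. The series $N$ and $R$ have type $\frac12$ if $z=-1$ and $(m,y)\in\{(3,-1),(2,0)\}$, and type $\frac32$ otherwise.
\item In all cases $W(\rho)\le1$, and $R_j$, $N_j$ have radius greater than $\rho$ for finite $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $z=-1$, \eqref{eq:Rj} gives $R=x/(1-W)$. Equation \eqref{eq:W} reads $W=x+A_yW$ if $m=1$, and $W=x+xW$ if $(m,y)=(2,-1)$. The formulas follow, and $W(\rho)=1$.

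(ii) Write $A=A_y$ and $Q=W-A$. Then \eqref{eq:W} says that $Q=\Psi(x,Q)$, where
\[
\Psi(x,w)=x\sum_{i=0}^{m-1}(A+w)^i+A(A+w)^m-A+A_z\frac{w(A+w)^m}{1-A-w}.
\]
We claim that $\Psi$ has nonnegative coefficients. This is clear for the terms involving $w$. Furthermore,
\[
\Psi(x,0)=(x-A+A^2)(1+A+\dots+A^{m-1}),
\]
where $x-A+A^2$ equals $x$ if $y=-1$ and $A(A-A_{y-1})$ if $y\ge0$. Also $\Psi(0,w)=0$, and $\Psi$ has a term of degree at least $2$ in $w$ because $\pi$ is not linear.

All sufficiently late coefficients of $Q$ are positive integers. Indeed, every tree of height at most $y$ is a piece, so $Q\ge A_{y+1}-A_y$, which settles the case $y\ge0$. For $y=-1$ we have $m\ge3$ and $Q\ge x+xQ$. Since also $Q\le R$, the radius $\theta$ of $Q$ lies in $[\frac14,1]$.

The nonlinear term of $\Psi$ forces $Q$ to be bounded on $[0,\theta)$. By monotone convergence, $\Psi$ converges at $(\theta,Q(\theta))$. In particular $A(\theta)<\infty$, so $A$ and $A_z$ have radius greater than $\theta$ by \eqref{eq:P}. If $z\ge0$, then the convergence also forces $W(\theta)<1$. Hence $\Psi$ converges at a point whose coordinates exceed $\theta$ and $Q(\theta)$. Differentiating $Q=\Psi(x,Q)$ shows that $\Psi_w(x,Q(x))<1$ for $0<x<\theta$. We must have $\Psi_w(\theta,Q(\theta))=1$, since otherwise the implicit function theorem would make $Q$ analytic at $\theta$.

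We have now verified the hypotheses of \cite[Theorem~VII.3]{FS}. That theorem applies to an aperiodic solution of $Q=\Psi(x,Q)$, where $\Psi$ has nonnegative coefficients, is nonlinear in $w$, satisfies $\Psi(0,0)=0$ and $\Psi_w(0,0)\neq1$, and has a positive solution of $\Psi=w$, $\Psi_w=1$ inside its domain of convergence. It states that the solution has a unique dominant singularity, of square-root type. So $Q$, and hence $W$, has type $\frac32$ and radius $\theta$.

Put $\tau=W(\theta)$. We have seen that $\tau<1$ if $z\ge0$. If $z=-1$, then $m\geq2$, and subtracting $\tau$ times the equation $\Psi_w=1$ from \eqref{eq:W} gives
\[
1=\sum_{i=2}^{m-1}(i-1)\tau^i+(m-1)\frac{A(\theta)}{\theta}\tau^m.
\]
The right side increases with $\tau$. At $\tau=1$ it equals $\binom{m-1}2+(m-1)A(\theta)/\theta$, and $A(\theta)/\theta$ is $0$, $1$ or greater than $1$ according as $y=-1$, $y=0$ or $y\ge1$. Hence $\tau\le1$, with equality exactly for $(m,y)=(3,-1)$ and $(m,y)=(2,0)$.

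By aperiodicity, $|W(x)|<\tau$ for $|x|\le\theta$, $x\ne\theta$. By \eqref{eq:NR}, $N=W^{m-1}Q/(1-W^m)$ and $R=W(1+N)$, and both expressions increase strictly with $Q$. So $N$ and $R$ have radius $\theta$, which therefore equals $\rho$. Their type is $\frac32$ if $\tau<1$ and $\frac12$ if $\tau=1$.

(iii) We have shown that $W(\rho)\le1$. As $W_j\le W$ and $N_{j-1}\le R_{j-1}$, \eqref{eq:Rj} gives $R_j(\rho)\le1+R_{j-1}(\rho)$. So $N_j(\rho)\le R_j(\rho)\le j+1$, and \eqref{eq:P} applies.
\end{proof}

\begin{lemma}\label{lem:levels}
For $0\le r\le\ell$, each of $H_{r,\infty}$ and $F_{r,\infty}$ has one of the three types, and
\[
\rad F_{r,\infty}=\min(\rad A_{k_r},\rad H_{r,\infty}),\qquad \rad H_{r,\infty}\le\rho.
\]
\end{lemma}

\begin{proof}
We prove by downward induction that $H_{r,\infty}$ has a type, that its radius $\theta$ is at most $\rho$, and that $\rad H_{r,k_r}>\theta$. The assertions about $F_{r,\infty}$ then follow from \eqref{eq:Fr}: this series has type $0$ if $\rad A_{k_r}\le\theta$, and the type of $H_{r,\infty}$ otherwise.

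Let $r=\ell$. If $\lambda=-1$, then $z=-1$ and $H_{\ell,j}=R_j$, so Lemma~\ref{lem:tail} applies. If $\lambda\ge0$, write $H_{\ell,j}=x(1+E_j)/(1-U_j)$, where
\[
E_j=N_{j-1}-N_\lambda,\qquad U_j=A_\lambda+(R_{j-1}-R_\lambda-E_j)+A_\lambda E_j.
\]
The three summands of $U_j$ have nonnegative coefficients and are nondecreasing in $j$. Put $E=E_\infty$, $U=U_\infty$ and $\sigma=\rad U$. Then $U\ge x(1+E)$ and $R_\lambda\le A_\lambda$. So $A_\lambda$, $E$ and $R$ converge at every positive point where $U$ does; in particular $\sigma\le\rho$.

If $U(\sigma)>1$, then $H_{\ell,\infty}$ has type $0$ and radius $\theta<\sigma$, by Lemma~\ref{lem:seq}. Suppose that $U(\sigma)\le1$. By \eqref{eq:P}, the series $A_\lambda$, $R_\lambda$ and $N_\lambda$ have radius greater than $\sigma$, so we must have $\sigma=\rho$. Since $R(\rho)<\infty$, Lemma~\ref{lem:tail} shows that $R$ and $N$ have type $\frac32$. Hence $U$ has no singularity other than $\rho$ on its circle of convergence, and it is a power series in $\delta$ near $\rho$. The coefficient of $\delta$ is negative, because $U'(x)\ge xE'(x)\to\infty$ as $x\uparrow\rho$. So $U$ has type $\frac32$. By Lemma~\ref{lem:seq}, $1/(1-U)$ has type $\frac12$ or $\frac32$ and radius $\theta=\sigma$. Multiplication by $x(1+E)$, which has type $\frac32$ and the same radius, does not change this.

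In both cases $U(\theta)\le1$. For finite $j$ we have $U_j\ne U$, since long paths are open and basic. Thus $U_j(\theta)<1$ and $H_{\ell,j}(\theta)<\infty$, and \eqref{eq:P} gives $\rad H_{\ell,j}>\theta$.

Let $r<\ell$. Lemma~\ref{lem:seq} applies to $F_{r+1,\infty}$. It shows that $H_{r,\infty}$ has a type, that $\theta\le\rad F_{r+1,\infty}\le\rho$, and that $F_{r+1,\infty}(\theta)\le1$. All paths are $(r+1)$-reduced, so $F_{r+1,k_r-1}(\theta)<1$. Hence $H_{r,k_r}(\theta)<\infty$, and we conclude by \eqref{eq:P} again.
\end{proof}

\begin{theorem}\label{thm:asymp}
For every digraph $G$ there are $c>0$, $\beta\in\{0,\frac12,\frac32\}$ and an algebraic number $\gamma\in[1,4]$ such that
\[
s_n(\GA G)\sim c\,n^{-\beta}\gamma^n.
\]
The generating function of the spectrum is rational if and only if $G$ is not antiassociative and one of the following holds.
\begin{enumerate}[label={\upshape(\roman*)}]
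\item Every whirl of $G$ has length $1$, and any two vertices of the same whirl have the same outneighbours in $G$.
\item Every whirl of $G$ has length at most $2$, and no edge leaves a whirl.
\end{enumerate}
\end{theorem}

\begin{proof}
The Catalan series is irrational, of type $\frac32$ and radius $\frac14$. So assume that $G$ is not antiassociative. The asymptotic formula follows from Theorem~\ref{thm:gf} and Lemma~\ref{lem:levels}; the number $1/\gamma$ is algebraic because it is a singularity of a function algebraic over $\QQ(x)$.

Conditions (i) and (ii) say that $(m,z)=(1,-1)$, and that $m\le2$ and $y=-1$, respectively. So one of them holds exactly when the signature is linear. In that case $W$ is rational, and so is $F_{0,\infty}$.

Suppose that the signature is not linear. By \eqref{eq:Hl}--\eqref{eq:Fr}, $F_{0,\infty}$ is the image of
\[
J=\frac{R-R_\lambda}{1+N-N_\lambda}=W-\frac{R_\lambda-WN_\lambda}{1+N-N_\lambda}
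\]
under an invertible fractional linear transformation over $\QQ(x)$. On the interval $(0,\rho)$ we have $0\le R_\lambda-WN_\lambda\le R_\lambda$, since $W\le1$ there, and the denominator is increasing and at least $1$. Differentiation therefore gives $J'\ge W'-R_\lambda'$ on this interval. By Lemma~\ref{lem:tail}, $J$ stays bounded while $J'\to\infty$ as $x\uparrow\rho$. So $J$ is not rational, and neither is $F_{0,\infty}$.
\end{proof}

We call $\gamma$ the \emph{growth rate} of $G$.

\begin{theorem}\label{thm:rates}
If $G$ is not antiassociative and has signature $(m,y,z,\lambda;k_0,\dots,k_\ell)$, then its growth rate satisfies
\[
4\cos^2\frac{\pi}{k_0+2}\le\gamma<4.
\]
For each $\gamma_0<4$, only finitely many fine spectra of graph algebras have growth rate at most $\gamma_0$. Hence the growth rates other than $4$ form an increasing sequence that converges to $4$.
\end{theorem}

\begin{proof}
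All trees of height at most $k_0$ are reduced, so the lower bound follows from \eqref{eq:radA}; it is trivial for $k_0=0$.

For the upper bound, let $S$ be the tree obtained from a path of length $\ell$ by attaching two tails of height $k_0+m$ to its last vertex, and let $s$ be the size of $S$. If some subtree $T_b$ of a tree $T$ is a copy of $S$, then the shift at the first vertex of the second tail is admissible. Indeed, that vertex has depth greater than $\ell$ and height greater than $\lambda$, and $q$ has height $k_0+1$. So $F_{0,\infty}\le K$, where $K$ counts the trees with no such subtree. We have $K=x/(1-K)-x^s$. The discriminant $(1+x^s)^2-4x$ of this quadratic equation is positive on $[0,\frac14]$, so $\rad K>\frac14$ by Pringsheim's theorem.

There are only finitely many signatures with a given $k_0$, and every value $k_0\ge0$ occurs. This proves the remaining statements.
\end{proof}

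\section{Some examples}\label{sec:examples}

\begin{example}\label{ex:known}
In an undirected graph that is not antiassociative, every connected component is an isolated vertex or a whirl of length at most $2$. So its signature is $(1,-1,-1,-1;0)$ or $(2,-1,-1,-1;1)$. Theorem~\ref{thm:gf} gives $x/(1-x)$ and $x(1-x)/(1-2x)$, in accordance with \cite[Theorem~3.3]{LW1}.

More generally, let $y=z=\lambda=-1$ and $k_r=m-1+\ell-r$ for $r\le\ell$. This signature normalizes the datum $(m,-1,-1,-1;-1,\dots,-1)$. So two trees are equivalent if and only if their depths are congruent modulo $m$ and they agree up to level $\ell$. The spectrum consists of the numbers $C^{\ell+1}_{m,n-1}$ of Hein and Huang \cite{HH2}. The case $m=3$, $\ell=0$ is the directed triangle, for which $\gamma=3$ and $\beta=\frac12$.
\end{example}

\begin{example}\label{ex:z}
Let $G$ be the complete graph with loops on $\{u,u'\}$, with a third vertex $v$ and the edge $u\to v$. Its signature is $(1,0,0,0;1)$, the normalization of $(1,0,0,0;0)$. Two trees are equivalent if and only if they have the same leaves and each leaf has the same parent in both. We obtain
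\[
F_{0,\infty}=R=\frac{(1-x)^2-\sqrt{(1+x^2)^2-4x}}{2x}=x+x^2+2x^3+5x^4+13x^5+35x^6+\cdots.
\]
Here $\beta=\frac32$, and $\gamma\approx3.383$ is the real root of $\gamma^3=3\gamma^2+\gamma+1$. So all three values of $\beta$ occur, already for digraphs with at most three vertices.
\end{example}

By Theorem~\ref{thm:rates}, any initial part of the sequence of growth rates can be found by examining finitely many signatures. We carry this out as far as the third value in \eqref{eq:radA}.

\begin{proposition}\label{prop:small}
Every digraph with growth rate less than $3$ has a linear signature, and hence a rational generating function. There are exactly eight growth rates less than $(3+\sqrt5)/2$. They are listed in Table~\ref{tab:rates}, together with all signatures that attain them.
\end{proposition}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
$\gamma$ & largest real root of & $(y+m,\lambda;k_0,\dots,k_\ell)$\\
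\midrule
$1$ & & $(0,-1;0)$, $(0,-1;1)$\\
$1.7549$ & $\gamma(\gamma-1)^2=1$ & $(0,0;1)$\\
$2$ & & $(0,-1;2)$, $(0,0;2)$, $(1,-1;1)$,\\
 & & $(1,-1;2)$, $(0,-1;1,0)$, $(0,-1;2,0)$\\
$2.1787$ & $\gamma^2(\gamma-1)(\gamma-2)=1$ & $(0,1;2)$\\
$2.2056$ & $\gamma^2(\gamma-2)=1$ & $(0,-1;2,1)$\\
$2.3247$ & $\gamma(\gamma-1)(\gamma-2)=1$ & $(1,0;1)$, $(1,0;2)$\\
$2.5129$ & $\gamma(\gamma-1)(\gamma-2)^2=1$ & $(1,1;2)$\\
$2.5214$ & $\gamma(\gamma-1)(\gamma-2)=2$ & $(0,0;2,1)$\\
\bottomrule
\end{tabular}

\medskip
\caption{The smallest growth rates, rounded. In all cases $z=-1$. The value $y+m=1$ stands for both $(m,y)=(1,0)$ and $(m,y)=(2,-1)$.}
\label{tab:rates}
\end{table}

\begin{proof}
If $z\ge0$, then $\equiv_\pi$ refines the relation of Example~\ref{ex:z}, so $\gamma>3$. If $z=-1$ and $\pi$ is not linear, then \eqref{eq:W} gives $W\ge x(1+W+W^2)$. So $W$ dominates the Motzkin series, whose radius is $\frac13$, and $\gamma\ge1/\rho\ge3$ by Lemmas~\ref{lem:tail} and~\ref{lem:levels}.

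Now let $\gamma<(3+\sqrt5)/2=1/\rad A_3$, and put $g=y+m$. Then $k_0\le2$ by Theorem~\ref{thm:rates}, so $\lambda\le1$ and $\ell\le2$. Also $g\le1$, since $R=A_{g+1}$ and $\gamma\ge1/\rho$. If $\lambda=-1$, then $H_{\ell,\infty}=A_{g+1}$. If $\lambda\in\{0,1\}$, then every tree of height greater than $\lambda$ is open, so
\[
H_{\ell,\infty}=\frac{x(1+E)}{1-A_\lambda(1+E)},\qquad
E=R-R_\lambda=\begin{cases}x^{\lambda+2}/(1-x),&\text{if }g=0,\\ A_2-A_\lambda,&\text{if }g=1.\end{cases}
\]
For $\ell=0$, Lemma~\ref{lem:levels} says that $1/\gamma$ is the smaller of $\rad A_{k_0}$ and $\rad H_{0,\infty}$. For $\lambda\ge0$, the latter is the least positive solution of $A_\lambda(1+E)=1$. This gives all entries of the table with $\ell=0$.

For $\ell=1$, the radius of $H_{0,\infty}$ is the least positive solution of $F_{1,\infty}=1$. If $k_1=0$, then $(g,\lambda)=(0,-1)$ and $F_{1,\infty}=A_1$, so $\gamma=2$. If $k_1=1$, then for $(g,\lambda)=(0,-1)$, $(0,0)$ and $(1,-1)$ the series $F_{1,\infty}$ equals
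\[
\frac{x+x^3}{1-x},\qquad\frac{x(1-x+x^2)}{1-2x+x^2-x^3}\qquad\text{and}\qquad A_2,
\]
respectively. The first two give the remaining entries of the table, and the third gives $\gamma=1/\rad A_3$, which is too large. The last case $(g,\lambda)=(1,0)$ gives a finer relation than $(1,-1)$, so it is excluded as well. Finally, $\ell=2$ forces $(g,\lambda;k_0,k_1,k_2)=(0,-1;2,1,0)$, and then $F_{0,\infty}=A_3$.
\end{proof}

\begin{remark}
For any given signature, the proofs of Lemmas~\ref{lem:tail} and~\ref{lem:levels} determine $\gamma$ and $\beta$ through finitely many comparisons of real algebraic numbers. They show that $\beta=\frac12$ for the four signatures $(3,-1,-1,-1;k_0)$ and $(2,0,-1,-1;k_0)$ with $k_0\in\{2,3\}$. Any other example would require the exact equality $U(\rho)=1$ or $F_{1,\infty}(\rho)=1$ in the proof of Lemma~\ref{lem:levels}. We do not know whether this ever happens.
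\end{remark}

\end{document}
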